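\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\F}{{\bf F}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cM}{{\cal M}}
\newcommand{\Symm}{{\sf Symm}}
\newcommand{\parab}{{\rm par}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1.}\ }{\hfill$\square$\par\medskip}
\newcommand{\rf}[1]{\par\medskip\noindent[#1]\ }

\title{The cohomological Hasse invariant by row reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Edixhoven and Khare defined a map in mod $p$ group cohomology that, like
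multiplication by the Hasse invariant, goes from weight $2$ to weight $p+1$.
They deduced its injectivity from an amalgam decomposition and the congruence
subgroup property. We give a short proof that uses neither. Over $\Q$ it
consists of two matrix identities and the choice of one prime in an arithmetic
progression. With Chebotarev's theorem in place of Dirichlet's it works over
imaginary quadratic fields, and in fact over every number field in which $p$ is
inert. The primes $2$ and $3$ are allowed.

\medskip\noindent Mathematics Subject Classification: 11F33, 11F75.
\end{abstract}

\section{The question}

Fix a prime $p$. Multiplication by the Hasse invariant turns a mod $p$
eigenform of weight $2$ into one of weight $p+1$ with the same level and
eigenvalues. In [EK], Edixhoven and Khare found a counterpart of this operation
in group cohomology. It also exists over imaginary quadratic fields, where there
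is no form to multiply by. We recall its definition.

Let $K$ be a number field of degree $m$ in which $p$ is inert; the main case is
$K=\Q$. Write $\cO$ for its ring of integers, put $\F=\cO/p\cO$, and let $\cN$
be a non-zero ideal prime to $p$. Set
\[
\Gamma=\Gamma_1(\cN)\subset SL_2(\cO),\qquad g=\mat p001,\qquad
\Gamma'=\Gamma\cap\Gamma_0(p)=\Gamma\cap g^{-1}\Gamma g .
\]
The coefficient module of weight $p+1$ is
$V=\bigotimes_{i=0}^{m-1}\Symm^{p-1}(\F^2)^{\sigma^i}$, where the superscripts
denote twists by powers of the Frobenius $\sigma$ of $\F$.

Expansion of exponents in base $p$ shows that
$\bigotimes P_i\mapsto\prod P_i(X^{p^i},Y^{p^i})$ identifies $V$ with the forms
of degree $p^m-1$. Such a form is a function on ${\bf P}^1(\F)$. If this
function is a constant $c$, then the $p^m$ points $(x:1)$ force the form to be
$cY^{p^m-1}$, and the point $(1:0)$ gives $c=0$. Counting dimensions, the
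$GL_2(\F)$-module of functions on ${\bf P}^1(\F)$ is $\F\oplus V$. As $\Gamma$
is transitive on ${\bf P}^1(\F)$ with stabiliser $\Gamma'$, Shapiro's lemma
gives
\[
H^1(\Gamma',\F)=H^1(\Gamma,\F)\oplus H^1(\Gamma,V),
\]
with the first summand embedded by restriction. For $\phi$ in
$H^1(\Gamma,\F)={\rm Hom}(\Gamma,\F)$, let $\beta(\phi)$ be the second component
of $\gamma\mapsto\phi(g\gamma g^{-1})$. Thus $\beta$ is composed of a degeneracy
map, Shapiro's isomorphism and a $GL_2(\F)$-linear map of coefficients. Each of
these commutes with the usual Hecke operators away from $p$.

\begin{theorem}
The Hecke equivariant map $\beta\colon H^1(\Gamma,\F)\to H^1(\Gamma,V)$ is
injective. More precisely, if homomorphisms $\phi,\psi\colon\Gamma\to\F$ satisfy
\begin{equation}\label{link}
\psi(\gamma)=\phi(g\gamma g^{-1})\qquad\text{for all }\gamma\in\Gamma',
\end{equation}
then $\phi=\psi=0$.
\end{theorem}

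The second assertion implies the first, since $\beta(\phi)=0$ says exactly that
some $\psi$ satisfies (\ref{link}). For $p\geq5$ and $K$ rational or imaginary
quadratic, Theorem~1 is the main result of [EK] (Lemmas 1--4 there).

The second assertion is a form of Ihara's lemma [I], and the proof in [EK]
follows Ribet [R]. An amalgam decomposition glues $\phi$ and $\psi$ to a
homomorphism on a subgroup of $SL_2(\cO[1/p])$. The real work is then done by
the congruence subgroup property of that group, due to Mennicke [M] and
Serre [S]. Later versions of Ihara's lemma, such as those in [Kl] and
[CDT, \S4.6], also pass through such $S$-arithmetic groups. Our question is
whether one can stay inside $\Gamma$ and do without this theory.

One can. We show directly that $\psi$ kills each matrix, by operating on its
first row $(a,b)$. Calculating with first rows goes back to Mennicke. The device
of replacing $b$ by a high power $b^k$, and of using that a unit generates an
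open subgroup of the $b$-adic units, comes from the work on bounded generation
of Vsemirnov [Vs] and of Morgan, Rapinchuk and Sury [MRS]; see also [JZ]. These
papers are the closest to ours. They make Vaserstein's theorem [Va] on
generation by elementary matrices quantitative, for the full group $SL_2$ over a
ring of $S$-integers. What we add is Lemmas~1 and~2, which allow $p$ to play the
role of a unit inside $\Gamma$, and a short chain of rows that works at every
level. The chain needs none of the power residue symbols of [MRS] and [JZ].

Section~2 contains the proof over $\Q$, and Section~3 the one further lemma
needed for other fields. In each case we also derive the consequence for
eigenvalues stated in [EK]. Section~4 records the totally definite case.

\section{The answer to the question}

Call $(\phi,\psi)$ a {\it linked pair} if it satisfies (\ref{link}). Let
$E\subset\Gamma$ be the intersection of the kernels of the second members $\psi$
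of all linked pairs. We will prove that $E=\Gamma$. The {\it elementary
matrices} of $\Gamma$ are $e_{12}(x)=\smat1x01$ with $x\in\cO$ and
$e_{21}(y)=\smat10y1$ with $y\in\cN$. For a power $u$ of $p$ with
$u\equiv1\bmod\cN$ we put
\[
s_u=e_{21}(u-1)\,e_{12}(1)=\mat11{u-1}u\in\Gamma .
\]

\begin{lemma}
The group $E$ contains $g(E\cap\Gamma')g^{-1}$ and the elementary matrices of
$\Gamma$. If $E=\Gamma$, then Theorem~1 holds.
\end{lemma}

\begin{pf}
Take $s=s_u$ with $u>1$. The matrix $t=p^{-1}gsg=\smat p1{u-1}{u/p}$ lies in
$\Gamma_0(\cN)$, so it normalises $\Gamma$. (The product $sg$ is an
Atkin--Lehner matrix at $p$.) Let $(\phi,\psi)$ be linked, and put
$\phi^*(\gamma)=\phi(t\gamma t^{-1})$. For $\gamma\in\Gamma'$, both
$\delta=sg\gamma g^{-1}s^{-1}$ and $g\delta g^{-1}=t\gamma t^{-1}$ lie in
$\Gamma$. Hence $\delta\in\Gamma'$, and
\[
\psi(g\gamma g^{-1})=\psi(\delta)=\phi(g\delta g^{-1})=\phi^*(\gamma).
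\]
So $(\psi,\phi^*)$ is linked too, and $\phi^*$ vanishes on $E$. The same formula
now shows that $\psi$ kills $g(E\cap\Gamma')g^{-1}$. As $\F$ has characteristic
$p$,
\[
\psi(e_{12}(x))=\phi(e_{12}(x)^p)=0,\qquad
\psi(e_{21}(y))=\phi^*(e_{21}(y)^p)=0 .
\]
Finally, if $E=\Gamma$ then $\psi=\phi^*=0$, and so $\phi=0$.
\end{pf}

A {\it row} will be a pair $(a,b)$ with $a\cO+b\cO=\cO$ and $a\equiv1\bmod\cN$.
Solving $ad-bc=1$ with $c\in\cN$ shows that these are the first rows of the
elements of $\Gamma$. Two elements with the same first row differ by a left
factor $e_{21}(y)$, so membership in $E$ depends only on the first row. The
first rows of elements of $E$ will be called {\it good}.

\begin{lemma}
{\rm (i)} For $x\in\cO$ and $y\in\cN$, the rows $(a,b)$, $(a,b+xa)$ and
$(a+yb,b)$ are all good if one of them is. Every row $(a,\pm1)$ is good.

{\rm (ii)} Let $u\equiv1\bmod\cN$ be a power of $p$. If $(ua,b)$ is a good row,
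then so is $(a,b)$.
\end{lemma}

\begin{pf}
(i) Multiply on the right by elementary matrices. These moves lead from $(1,0)$
to $(1,\pm1)$ and then to $(a,\pm1)$.

(ii) Choose $\gamma=\smat{ua}bcd\in E$. The matrix
$s'=e_{12}(1)e_{21}(u-1)=\smat u1{u-1}1$ is in $E$, and
\[
\mat u001\,s'^{-1}\gamma\,\mat u001^{-1}=s_u^{-1}\mat abc{ud}.
\]
The right side is integral, so $u$ divides the lower left entry of
$s'^{-1}\gamma\in E$. By repeated use of Lemma~1 the left side lies in $E$.
Since $s_u\in E$, the row $(a,b)$ is good.
\end{pf}

By (i), whether a row $(a,b^k)$ is good depends only on $a$ modulo $b^k\cN$. The
point of (ii) is that the modulus can be made independent of $k$.

\begin{lemma}
Let $b\in\cO$ be prime to $2p\cN$, and suppose that $\Z\to\cO/b^k\cO$ is onto
for all $k$ (which is automatic for $K=\Q$). There is an $r\geq1$ with the
following property. If $(a,b)$ and $(a',b)$ are rows with $a\equiv a'\bmod b^r$,
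and $(a',b^k)$ is good for some $k\geq1$, then $(a,b^k)$ is good.
\end{lemma}

\begin{pf}
We have $\cO/b^k\cO=\Z/B^k\Z$, where $B=\#(\cO/b\cO)$ is odd. Choose a power
$u>1$ of $p$ with $u\equiv1\bmod b\cN$, and then $r\geq1$ with
$r\geq v_\ell(u-1)$ for all primes $\ell\mid B$. Modulo any power of such an
$\ell$, the classes of $1+\ell^{v_\ell(u-1)}\Z$ form a cyclic $\ell$-group
generated by $u$. For different $\ell$ these groups have coprime orders, so $u$
generates their product. Hence, whatever $k$ is, each integer
$\equiv1\bmod B^r$ is congruent to a power of $u$ modulo $B^k$.

It follows that $a'\equiv u^ia\bmod b^k$ for some $i\geq0$. Both sides are $1$
modulo $\cN$, so the congruence holds modulo $b^k\cN$. By Lemma~2(i) the row
$(u^ia,b^k)$ is good, and by Lemma~2(ii) so is $(a,b^k)$.
\end{pf}

\begin{pf}[Proof of Theorem 1 for $K=\Q$]
Write $\cN=N\Z$ and let $(a,b)$ be a row. We must show that it is good. By
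Lemma~2(i) we may assume that $a\neq0$; put $n=\#(\Z/a\Z)^*$. Changing $b$
modulo $a$, we may also assume that $b$ is prime to $2pNn$. Let $r$ be as in
Lemma~3. Dirichlet's theorem gives a prime $q$ with
\[
q\equiv-a \pmod{b^r},\qquad q\equiv-1\pmod{2Nn}.
\]
Put $k=((q-1)/2)^2$. Then $b^k\equiv\pm1\bmod q$. Also $(q-1)/2\equiv-1\bmod n$,
so $k\equiv1\bmod n$ and $b^k\equiv b\bmod a$. Consider the rows
\[
(-q,\pm1),\qquad(-q,b^k),\qquad(a,b^k),\qquad(a,b).
\]
The first two are good by Lemma~2(i), the third by Lemma~3, and the last by
Lemma~2(i) again. So $E=\Gamma$, and Lemma~1 finishes the proof.
\end{pf}

The passage to characteristic zero is the standard one, as in [EK].

\begin{cor}
Let $N\geq5$ be prime to $p$. Every semisimple representation
$G_\Q\to GL_2(\overline{\F}_p)$ attached to an eigenform in $S_2(\Gamma_1(N))$
is also attached to an eigenform in $S_{p+1}(\Gamma_1(N))$.
\end{cor}

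\begin{pf}
By the Eichler--Shimura isomorphism, the system of mod $p$ eigenvalues occurs in
$H^1_\parab(\Gamma,\F_p)\otimes\overline{\F}_p$. The degeneracy map, Shapiro's
isomorphism and the projection to $V$ preserve parabolic classes. So by
Theorem~1 the system occurs in $H^1_\parab(\Gamma,V)\otimes\overline{\F}_p$.

The transitive permutation module $\F_p\oplus V$ has one-dimensional invariants
and coinvariants, so $V^\Gamma=V_\Gamma=0$. Put $\Lambda=\Symm^{p-1}(\Z_p^2)$.
Then $H^1(\Gamma,\Lambda)$ is torsion free, and
$H^2_c(Y_1(N),\Lambda)=\Lambda_\Gamma=0$. Parabolic cohomology is the image of
$H^1_c$, so $H^1_\parab(\Gamma,\Lambda)\to H^1_\parab(\Gamma,V)$ is onto. For
commuting operators on a finite free $\Z_p$-module, every system of eigenvalues
of the reduction lifts to characteristic zero [DS, Lemme~6.11]. Now apply
Eichler--Shimura in weight $p+1$.
\end{pf}

\noindent{\bf Remarks.}
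\begin{enumerate}
\item Corollary~1 by itself has the classical proof by multiplication by the
Hasse invariant. That proof does not give the injectivity of $\beta$, and it is
not available in the next section.
\item The equality $E=\Gamma$ was derived from the first sentence of Lemma~1
alone. The characteristic of $\F$ served only to kill the elementary matrices.
\end{enumerate}

\section{Imaginary quadratic fields}

Lemmas 1--3 were proved for all $K$, so only the choice of $b$ and $q$ has to
change. It costs nothing to leave $K$ arbitrary. Say that a prime of $K$ has
{\it degree one} if the completion there is $\Q_\ell$ for some $\ell$. We use
two standard facts (see [N, VI.6--7 and VII.13]).
\begin{enumerate}
\item[(a)] (Ray class fields.) Let $x\in\cO$ be prime to a non-zero ideal $\cM$.
There are a finite abelian extension $L/K$, unramified outside $\cM$, and
$\tau\in{\rm Gal}(L/K)$, such that every prime of $K$ not dividing $\cM$ with
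Frobenius $\tau$ has a generator congruent to $x$ modulo $\cM$.
\item[(b)] (Chebotarev.) Each element of the Galois group of a finite Galois
extension of $K$ is a Frobenius element above infinitely many primes of $K$ of
degree one.
\end{enumerate}
The next lemma is an easy case of the arguments used for primitive roots in
progressions (compare [L]).

\begin{lemma}
Let $x$ and $\cM$ be as in {\rm (a)}, with $\cM$ prime to $p$, and let $n\geq1$.
There is a prime element $q\equiv x\bmod\cM$, not dividing $p$, such that the
index of $\langle p\rangle$ in $(\cO/q\cO)^*$ is prime to $n$.
\end{lemma}

\begin{pf}
Take $L$ and $\tau$ from (a). As $p$ is unramified in $L$, the polynomial
$X^n-p$ is Eisenstein at a prime of $L$ above $p$, and hence irreducible over
$L$. Let $\theta$ be a root and $\zeta$ a primitive $n$th root of unity. By
irreducibility, $\tau$ extends to $\tilde\tau\in{\rm Gal}(L(\theta,\zeta)/K)$
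with $\tilde\tau(\theta)=\zeta\theta$. By (b) and (a), $\tilde\tau$ is a
Frobenius element above a prime $q\cO$ not dividing $pn\cM$, with
$q\equiv x\bmod\cM$.

Suppose that a prime $\ell\mid n$ divides the index. Then the cyclic group
$(\cO/q\cO)^*$ has order divisible by $\ell$, and $p$ is an $\ell$th power in
it. So $X^\ell-p$ has $\ell$ distinct roots in $\cO/q\cO$, and $\tilde\tau$ must
fix $\theta^{n/\ell}$. But $\tilde\tau$ multiplies this element by
$\zeta^{n/\ell}\neq1$.
\end{pf}

\begin{pf}[Proof of Theorem 1 in general]
Let $(a,b)$ be a row. As before we may assume that $a\neq0$, and we put
$n=\#(\cO/a\cO)^*$. By (a) and (b) we can change $b$ modulo $a$ so that it
generates a prime of degree one not dividing $2p\cN$. Lemma~3 then applies and
provides $r$. Take $q$ from Lemma~4, with $x=a$ and $\cM=b^r\cN$. Choose
$k\geq1$ divisible by the index of $\langle p\rangle$ in $(\cO/q\cO)^*$ and
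congruent to $1$ modulo $n$. Then $b^k\equiv p^j\bmod q$ for some $j\geq0$, and
$b^k\equiv b\bmod a$. This time consider the rows
\[
(q,p^j),\qquad(q,b^k),\qquad(a,b^k),\qquad(a,b).
\]
An element $\smat q{p^j}cd$ of $\Gamma$ equals $g^j\smat q1{p^jc}dg^{-j}$. Since
$(q,1)$ is good, Lemma~1 shows that $(q,p^j)$ is good. The other three rows are
then good in turn, by Lemma~2(i), Lemma~3 and Lemma~2(i). So $E=\Gamma$.
\end{pf}

Extending scalars and applying $\beta$ to an eigenvector, we obtain the
following.

\begin{cor}
Every system of Hecke eigenvalues away from $p$ that occurs in
$H^1(\Gamma,\overline{\F}_p)$ occurs in $H^1(\Gamma,V)\otimes_\F\overline{\F}_p$.
For $K$ imaginary quadratic,
$V=\Symm^{p-1}(\F^2)\otimes\Symm^{p-1}(\F^2)^\sigma$.
\end{cor}

\noindent{\bf Remark.} As in [EK], the result applies to all of $H^1$, including
Eisenstein classes and classes that do not lift to characteristic zero. There is
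no condition on the class number or on the roots of unity of $K$.

\section{Totally real fields}

The analogous statement in [EK] for Hilbert modular forms never depended on the
congruence subgroup property. For completeness we write out the argument
sketched there; nothing in this section is new.

\begin{prop}
Let $K$ be totally real of even degree, with $p\geq5$ inert. An irreducible
$\rho\colon G_K\to GL_2(\overline{\F}_p)$ attached to a Hilbert eigenform of
level $\Gamma_1(\cN)$ and parallel weight $2$ is attached to one of the same
level and parallel weight $p+1$.
\end{prop}

\begin{pf}
Let $D$ be the quaternion algebra over $K$ ramified exactly at infinity, $D_f$
its finite adeles, and $U=U_1(\cN)\subset D_f^*$. Write $S(M)$ for the space of
$f\colon D^*\backslash D_f^*\to M$ with $f(xh)=h_p^{-1}f(x)$ for $h\in U$. By
the Jacquet--Langlands correspondence, $\rho$ comes from an eigenfunction
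$f\in S(\overline{\F}_p)$. Place $g$ at $p$. The function $x\mapsto f(xg^{-1})$
has level $U\cap U_0(p)$, so as in Section~1 it gives an eigenvector in
$S(\overline{\F}_p)\oplus S(V\otimes\overline{\F}_p)$.

If the second component were zero, $f$ would be right invariant under $U$ and
$gUg^{-1}$, and hence under $SL_2(K_p)$. By strong approximation $f$ would
factor through the reduced norm, and $\rho$ would be reducible. So the
eigenvalues of $f$ occur in $S(V\otimes\overline{\F}_p)$.

Let $\Lambda$ be the tensor product of the modules $\Symm^{p-1}(\cO_p^2)$ over
the embeddings of $K$ in $K_p$; it reduces to $V$. Central units act trivially
on $\Lambda$, as their norms are $\pm1$. The finite groups
$(U\cap x^{-1}D^*x)/(U\cap K^*)$ have order prime to $p$, because
$[K(\mu_p):K]=p-1>2$. Thus $S(\Lambda)\to S(V)$ is onto. We conclude by
[DS, Lemme~6.11] and Jacquet--Langlands.
\end{pf}

\section{References}

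\rf{CDT} F.~Calegari, V.~Dimitrov, Y.~Tang, {\it The unbounded denominators
conjecture}, arXiv:2109.09040.

\rf{DS} P.~Deligne, J-P.~Serre, {\it Formes modulaires de poids $1$}, Ann. Sci.
\'Ecole Norm. Sup. (4) 7 (1974), 507--530.

\rf{EK} B.~Edixhoven, C.~Khare, {\it Hasse invariant and group cohomology},
Doc. Math. 8 (2003), 43--50; arXiv:math/0210401.

\rf{I} Y.~Ihara, {\it On modular curves over finite fields}, in Discrete
subgroups of Lie groups and applications to moduli (Bombay, 1973), Oxford
University Press, 1975, 161--202.

\rf{JZ} B.W.~Jordan, Y.~Zaytman, {\it On the bounded generation of arithmetic
${\rm SL}_2$}, arXiv:1810.12972.

\rf{Kl} K.~Klosin, {\it Ihara's lemma for imaginary quadratic fields},
arXiv:0708.3006.

\rf{L} H.W.~Lenstra, Jr., {\it On Artin's conjecture and Euclid's algorithm in
global fields}, Invent. Math. 42 (1977), 201--224.

\rf{M} J.~Mennicke, {\it On Ihara's modular group}, Invent. Math. 4 (1967),
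202--228.

\rf{MRS} A.V.~Morgan, A.S.~Rapinchuk, B.~Sury, {\it Bounded generation of
${\rm SL}_2$ over rings of $S$-integers with infinitely many units}, Algebra
Number Theory 12 (2018), 1949--1974.

\rf{N} J.~Neukirch, {\it Algebraic number theory}, Springer, 1999.

\rf{R} K.A.~Ribet, {\it Congruence relations between modular forms}, Proc. ICM
(Warsaw, 1983), PWN, 1984, 503--514.

\rf{S} J-P.~Serre, {\it Le probl\`eme des groupes de congruence pour $SL_2$},
Ann. of Math. 92 (1970), 489--527.

\rf{Va} L.N.~Vaserstein, {\it The group $SL_2$ over Dedekind rings of arithmetic
type}, Mat. Sb. 89(131) (1972), 313--322.

\rf{Vs} M.~Vsemirnov, {\it Short unitriangular factorizations of
${\rm SL}_2(\Z[1/p])$}, Q. J. Math. 65 (2014), 279--290.

\end{document}
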